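\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof: }}{~$\Box$\medbreak}

\newcommand{\p}{{\bf p}}
\newcommand{\cost}[1]{{\bf c}_{#1}}
\DeclareMathOperator{\opt}{opt}

\begin{document}
\title{Setting Spanning Tree Parameters by Cutting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that the edge weights of a graph are linear functions of a constant
number of parameters. Eppstein showed that linear expected time suffices to
find parameter values for which a given tree is the unique minimum spanning
tree. We give a simpler proof: apply Clarkson's sampling step to paths in the
tree, cut the surviving paths into pieces of length $O(\sqrt n)$, and apply
the same step to the pieces.
\end{abstract}

\section{Introduction}

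An engineer who chooses a broadcast tree in a network must trade off the
delay, price, and reliability of its links. The tradeoff may never be written
down, but the chosen tree is there for anyone to see. How quickly can we find
a weighting of these criteria that explains the choice?

This is the {\em inverse parametric minimum spanning tree problem}, which
Eppstein~\cite{Epp} introduced with such applications in mind. The input is a
graph $G$ with $n$ vertices and $m$ edges, a spanning tree $T$, and a vector
$\cost{e}\in\mathbb R^d$ for each edge $e$. A parameter vector
$\p\in\mathbb R^d$ gives $e$ the weight $\cost{e}\cdot\p$. We must find a $\p$
that makes $T$ the unique minimum spanning tree, or report that there is none.

Each non-tree edge has to outweigh every edge on the tree path between its
ends, so the problem is a linear program in $d$ variables. The difficulty is
that this program can have on the order of $mn$ inequalities, too many to
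write down.

\subsection{New Results}

We give a new proof of the main result of~\cite{Epp}, its Theorem~1: for fixed
$d$, the problem can be solved in expected time $O(m)$. (That paper also has a
slower deterministic algorithm and results on other problems, which we do not
revisit.) We treat all the inequalities along a path as one convex constraint,
and combine two observations.

\begin{itemize}
\item Random sampling turns a time bound of $O(n+k\sqrt n)$ for $k$ paths into
a bound of $O(n+k)$.

\item A path is a union of $O(\sqrt n)$ short paths, and a short path is a
union of $O(\sqrt n)$ edges.
\end{itemize}

We therefore pass from edges to short paths, and from short paths to all
paths. Each step costs a factor of $\sqrt n$, and each time sampling removes
it.

\subsection{Relation to Previous Work}

Eppstein's proof also nests two levels of Clarkson's sampling
method~\cite{Cla}, but it samples tree edges at one level and pairs of edges
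at the other. Each level then needs its own sampling bound and its own way of
finding violations. Violated pairs are listed by common ancestor queries in an
auxiliary tree ordered by weight. Violated tree edges are found by running the
minimum spanning tree algorithm of Karger, Klein, and Tarjan~\cite{KKT},
showing that its output is close to $T$, compressing $T$ around the
differences, and running an algorithm of Tarjan~\cite{Tar} on the result.
Sampling paths makes all of this unnecessary. The two levels become the same
lemma, and at both of them the violations are exactly what a standard
verification algorithm reports.

The shortest earlier proof that we know uses Chan's theorem on implicit linear
programs~\cite{Cha,CHJ}; as we recall, this application is already noted
in~\cite{Cha}. One halves the tree edges and the non-tree edges, forms four
smaller instances by contraction and deletion, and uses spanning tree
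verification as a decision procedure. The reduction is brief because the work
is done by the general theorem. Its proof makes the smaller instances into
constraints of an abstract LP-type problem, and needs a solver for such
problems that performs far fewer basis computations than violation tests. Each
basis computation recurses on tuples of instances, and the number of instances
is increased until the resulting recurrence has a linear solution. Our proof
has no recursion, recurrence, or constant to tune, and it never changes the
graph. It solves a bounded number of ordinary linear programs.

The individual ingredients below are known. Lemma~\ref{sample} is Clarkson's
method, whose use beyond linear programming goes back to Clarkson and to Adler
and Shamir~\cite{AS}. We analyze it by the usual symmetry argument,
as in~\cite{Epp,GW}. The link between bases and Helly's theorem is
standard~\cite{Ame}, and treating a bundle of inequalities as one constraint
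is also central to Chan's method. Lemma~\ref{cut} is the folklore square-root
method for finding common ancestors. Our contribution is the choice of paths
and their pieces as the bundles.

\section{Minimum Spanning Trees}

Throughout, $d$ is a constant, and arithmetic operations and random choices
take unit time. Writing each parameter as the difference of two nonnegative
ones only doubles $d$, so we assume this has been done and consider only
points $\p\ge{\bf 0}$. We compare such points lexicographically, and we add a
symbol $\infty$ that is greater than all of them.

We use two published algorithms.

\begin{itemize}
\item {\em Linear programming}~\cite{MSW,Meg}. Given $k\ge 1$ weak linear
inequalities in $d$ variables, one can find their lexicographically least
nonnegative solution, or learn that there is none, in expected time $O(k)$.

\item {\em Path maxima}~\cite{DRT,Hag,Kin}. Given an $n$-vertex tree with
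fixed numerical edge weights, and $k$ pairs of distinct vertices, one can find
the largest weight on the path joining each pair in total time $O(n+k)$.
\end{itemize}

The second is the standard method of minimum spanning tree verification. Both
earlier proofs depend on it too, Eppstein's by way of~\cite{KKT}. Some such
tool is needed, because already with one parameter our problem includes
testing whether a tree is the unique minimum spanning tree for given weights.

A {\em path constraint} is a triple $(u,v,f)$ consisting of two distinct
vertices and a non-tree edge. A point $\p$ {\em satisfies} it if
\begin{equation}\label{ineq}
\cost{f}\cdot\p\;\ge\;\cost{e}\cdot\p+1
\end{equation}
for every edge $e$ on the path from $u$ to $v$ in $T$, and {\em violates} it
otherwise. A path constraint takes constant space, and the points satisfying
it form a convex polyhedron. Since only the heaviest $e$ matters
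in~(\ref{ineq}), one path maxima computation tells us which of $k$ path
constraints a given point violates, in time $O(n+k)$.

For a set $H$ of path constraints, let $\opt(H)$ be the least point satisfying
all of them, or $\infty$ if there is no such point. (A nonempty polyhedron in
the nonnegative orthant has a least point, obtained by minimizing the
coordinates in turn.) If $A\subseteq H$ then $\opt(A)\le\opt(H)$.

Let $H_G$ contain the constraint $(u,v,f)$ for each non-tree edge $f=uv$,
ignoring loops. It is well known that $T$ is the unique minimum spanning tree
exactly when each such $f$ is strictly heavier than all edges on its tree
path. If this holds for $\p$, then scaling $\p$ makes all the differences at
least one. So $\opt(H_G)$ is a solution to our problem if one exists, and is
$\infty$ otherwise.

\begin{lemma}\label{base}
Every set $H$ of path constraints has a {\em base}: a subset $B$ with
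$|B|\le d+1$ and $\opt(B)=\opt(H)$.
\end{lemma}

\begin{proof}
The set $U$ of nonnegative points less than $\opt(H)$ is convex, and none of
its points satisfies all of $H$. Helly's theorem says that if finitely many
convex sets in $\mathbb R^d$ have no common point, then some $d+1$ or fewer of
them have none. Applied to $U$ and the polyhedra of $H$, it gives a subset $B$
of at most $d+1$ constraints such that no point of $U$ satisfies all of $B$.
Thus $\opt(B)\ge\opt(H)$, and equality follows.
\end{proof}

\subsection{Sampling Paths}

Put $r=\lceil\sqrt n\,\rceil$. Given a nonempty set $H$ of path constraints
and a subroutine that computes $\opt$ for its subsets, Clarkson's method
proceeds as follows.

\begin{enumerate}
\item Start with $S=\emptyset$.
\item Perform rounds of the following steps until one of them returns:
\begin{enumerate}
\item Draw $h_1,\dots,h_r$ from $H$, uniformly and independently.
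\item Call the subroutine to compute $\p=\opt(S\cup\{h_1,\dots,h_r\})$.
If $\p=\infty$, return it.
\item Use path maxima to find the set $V$ of members of $H$ that $\p$
violates. If $V$ is empty, return $\p$. Otherwise replace $S$ by $S\cup V$.
\end{enumerate}
\end{enumerate}

\begin{lemma}\label{sample}
If the subroutine computes $\opt(A)$ in expected time $O(n+r|A|)$ for every
$A\subseteq H$, then this algorithm computes $\opt(H)$ in expected time
$O(n+|H|)$.
\end{lemma}

\begin{proof}
In every round $\p\le\opt(H)$. Equality holds if $\p=\infty$ or if $\p$
satisfies $H$, so the returned value is correct.

Fix a base $B$ of $H$. If $\p$ satisfies $B$, then $\p\ge\opt(B)=\opt(H)$, so
$\p=\opt(H)$ and the round returns. Hence every round but the last puts a
violated member of $B$ into $S$. That member is new, because $\p$ satisfies
the old $S$. There are therefore at most $d+2$ rounds.

To bound the growth of $S$, condition on its value at the start of a round,
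and take $V=\emptyset$ if $\p=\infty$. Imagine one more independent draw
$h_{r+1}$. Call an index $i$ {\em critical} if omitting the $i$th draw changes
$\opt(S\cup\{h_1,\dots,h_{r+1}\})$. Some $d+1$ or fewer draws, together with
$S$, contain a base of this set, and no other draw has a critical index. By
symmetry, then, $r+1$ is critical with probability at most $(d+1)/(r+1)$. It
is critical whenever $h_{r+1}\in V$, so
$$
{\rm E}\,|V| \;=\; |H|\cdot\Pr[h_{r+1}\in V] \;\le\; \frac{(d+1)\,|H|}{r+1}.
$$

Summing over the $O(1)$ rounds, the expected final size of $S$ is $O(|H|/r)$.
The subroutine calls thus take expected time
$O\bigl(n+r(r+|H|/r)\bigr)=O(n+|H|)$. The remaining steps take time $O(n+|H|)$
per round.
\end{proof}

\subsection{Cutting Paths}

Root $T$ anywhere and record the parent and depth of each vertex. Call a path,
or a constraint on that path, {\em short} if the path has at most $2r$ edges.

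\begin{lemma}\label{cut}
After $O(n)$ preprocessing, any path of $T$ can be cut into $O(r)$ short paths
in time $O(r)$, all paths being represented by their ends.
\end{lemma}

\begin{proof}
Let $J(u)$ be the nearest proper ancestor of $u$ whose depth is a multiple of
$r$, and let $J$ map the root to itself. One pass down the tree computes $J$,
and each $u$ is within distance $r$ of $J(u)$.

To cut the path from $u$ to $v$, repeat the following while $J(u)\ne J(v)$:
name the ends so that $u$ is at least as deep as $v$, output the piece from
$u$ to $J(u)$, and replace $u$ by $J(u)$. The vertex $J(u)$ does lie on the
path. Otherwise it would be a proper ancestor of $v$, and since $v$ is no
deeper than $u$, it would equal $J(v)$.

When $J(u)=J(v)$, the remaining path is short, and we output it unless $u=v$.
After its first move, an end rises $r$ levels per move, so each end moves at
most $1+n/r\le 1+r$ times.
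\end{proof}

\subsection{Linear Time Algorithm}

It remains to apply Lemma~\ref{sample} twice, with a cut in between.

\begin{theorem}
For each fixed number of parameters, there is a randomized algorithm that
finds parameter values making $T$ the unique minimum spanning tree of $G$, or
reports that none exist. It is always correct, and its expected running time
is $O(m)$.
\end{theorem}

\begin{proof}
We establish four bounds on the expected time to compute $\opt$ for a set of
$k$ path constraints.

\begin{enumerate}
\item {\em Short constraints take time $O(n+rk)$.} List the edges of each path
by repeatedly moving its deeper end to the parent, until the ends meet. This
gives at most $2rk$ inequalities of the form~(\ref{ineq}), which we solve by
linear programming.

\item {\em Short constraints take time $O(n+k)$.} Apply Lemma~\ref{sample}
with item~1 as the subroutine.

\item {\em Arbitrary constraints take time $O(n+rk)$.} Cut each path by
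Lemma~\ref{cut}, keeping the same edge $f$ for each of its pieces. This gives
$O(rk)$ short constraints with the same solutions, and item~2 applies.

\item {\em Arbitrary constraints take time $O(n+k)$.} Apply Lemma~\ref{sample}
with item~3 as the subroutine.
\end{enumerate}

Since $|H_G|\le m$ and $n\le m+1$, item~4 computes $\opt(H_G)$ in expected
time $O(m)$.
\end{proof}

As in~\cite{Epp}, a negative answer can be given a small witness. The value
$\infty$ can arise only from an infeasible linear program in item~1, whose
inequalities all come from $H_G$. Split these into $d+2$ nearly equal groups.
By Helly's theorem some group can be dropped without making the program
feasible, and $d+2$ linear programming calls find one. Repeating this on
geometrically shrinking programs leaves at most $d+1$ inequalities, in linear
expected time. Each names a spanning tree $T-e+f$, and for every parameter
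setting one of these trees weighs no more than $T$.

\section{Conclusions}

We have reduced the inverse parametric minimum spanning tree problem to
$O(d^2)$ explicit linear programs and $O(d^2)$ path maxima computations on the
original tree, each of expected size $O(m)$ for fixed $d$.

The proof uses little about trees: the inequalities come in bundles that can
be split quickly and tested quickly in batches. Do other inverse parametric
problems, for instance on other classes of matroids, have bundles of this
kind? It would also be interesting to know whether the random draws in
Lemma~\ref{sample} can be replaced by a deterministic choice without giving up
linear time.

\end{document}
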